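# A short elementary proof of the weak strong exponential closure theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Aquino, Fornasiero and Terzo proved, assuming Schanuel's conjecture, that an irreducible $n$-dimensional subvariety of $\mathbb C^n\times(\mathbb C^*)^n$, defined over $\overline{\mathbb Q}$ and with both projections dominant, has a Zariski dense set of generic points $(a,e^a)$. We give a short proof from first principles. One determinant replaces their model-theoretic finiteness argument and gives an explicit exceptional set. We also prove the existence theorem that they quote, using Cauchy's estimate and the contraction principle.

## 1. Introduction

Let $k=\overline{\mathbb Q}\subset\mathbb C$. We use coordinates $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_n)$ on $G_n=\mathbb C^n\times(\mathbb C^*)^n$. For a subvariety $V\subseteq G_n$, let $\pi_1:V\to\mathbb C^n$ and $\pi_2:V\to(\mathbb C^*)^n$ be the projections. Write $e^a=(e^{a_1},\dots,e^{a_n})$, $c\cdot x=\sum c_jx_j$ and $y^u=\prod y_j^{u_j}$.

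An *exponential point* is a point of the form $(a,e^a)$. If $V$ is irreducible and defined over $k$, a point $v\in V$ is *generic* if $\operatorname{trdeg}_{\mathbb Q}\mathbb Q(v)=\dim V$. The inequality $\le$ always holds. Since $k$ is algebraically closed, irreducibility over $k$ and over $\mathbb C$ are equivalent.

**Schanuel's conjecture (SC).** If $b_1,\dots,b_m\in\mathbb C$ are linearly independent over $\mathbb Q$, then $\operatorname{trdeg}_{\mathbb Q}\mathbb Q(b,e^b)\ge m$.

We prove the following result, which is [DFT2, Theorem 3.1].

**Theorem.** *Assume SC. Let $V\subseteq G_n$ be an irreducible variety of dimension $n$, defined over $k$, with $\pi_1$ and $\pi_2$ dominant. Then the generic exponential points are Zariski dense in $V$, and*
$$\{a\in\mathbb C^n:\ (a,e^a)\in V,\ \operatorname{trdeg}_{\mathbb Q}\mathbb Q(a,e^a)=n\}$$
*is Zariski dense in $\mathbb C^n$.*

### Previous results

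The question comes from Zilber's strong exponential closure axiom [Z]. Under SC, Marker [Mar] treated $n=1$ with algebraic coefficients, and Mantova [Man] treated $n=1$ with arbitrary coefficients. Certain equations with iterated exponentials were treated in [DFT1]. For general free and rotund varieties, Kirby and Zilber [KZ] reduce the axiom to the existence of exponential points, assuming both SC and the conjecture on intersections with tori. Bays [B] has recently studied this reduction without the second conjecture.

The simplest earlier proof of the Theorem known to me is the original one [DFT2]. It has two parts.

1. **Existence.** The density of exponential points is quoted from Brownawell and Masser [BM, Proposition 2]; see also [DFT1]. Their proof uses asymptotics of algebraic functions and the Newton–Kantorovich theorem. Aslanyan, Kirby and Mantova [AKM] gave a second proof, which extends branches of algebraic maps continuously to the hyperplane at infinity.

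2. **Genericity.** On an open part of $V$, each non-generic exponential point gives a proper subtorus. These subtori are placed in a definable family, built from the Zariski closures of the projections of the irreducible components of linear sections of $V$. The family is then shown to be finite, using the structure of the subgroups of a torus and the saturation of $\mathbb C$.

### What is new

The main new step is Proposition 1, which proves genericity by linear algebra. A relation $c\cdot a=0$ forces a determinant $F(c,e^a)$ to vanish. The monomials of $F(c,y)$ come from one finite set, independent of $c$, and under SC they can cancel at $e^a$ only if two of their exponents $u\cdot a$ coincide. This uses no model theory, no families of varieties and no theory of algebraic subgroups. It also gives the exceptional set explicitly, and it needs less than dominance of $\pi_1$.

Proposition 2 is the Brownawell–Masser existence theorem in the case we need. We prove it in full from a crude polynomial growth bound, with no asymptotic expansions or compactification. Thus the proof of the Theorem uses only SC and textbook algebra and analysis.

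Several ideas are borrowed. Applying SC at points where $a$ is algebraic over $\mathbb Q(e^a)$ comes from [DFT2]. The determinant is a classical norm form, and comparing exponents of monomials is familiar from the study of subvarieties of tori [BG, Chapter 3]. Looking for solutions near large points of $(2\pi i\mathbb Z)^n$ comes from [BM], and the logarithmic form of the equation is used in [AKM].

## 2. Genericity

**Proposition 1.** *Assume SC. Let $V\subseteq G_n$ be irreducible of dimension $n$ and defined over $k$. Suppose that $\pi_2$ is dominant and that no form $c\cdot x$ with $c\in\mathbb Q^n\setminus\{0\}$ vanishes identically on $V$. Then there are a nonzero $q\in k[y]$ and a finite set $S\subset\mathbb Z^n$ such that every exponential point of $V$ at which*
$$\Delta(x,y)=q(y)\prod_{\substack{u,u'\in S\\ u\ne u'}}\big((u-u')\cdot x\big)$$
*does not vanish is generic.*

*Proof.* Since $\pi_2$ is dominant and $\dim V=n$, the function field $k(V)$ is a finite extension of the rational function field $k(y)$. It is generated by $x_1,\dots,x_n$, so it has a basis $w_1=1,w_2,\dots,w_d$ consisting of monomials in $x$. Let $w$ be the column vector with these entries. Expand each $x_jw_l$ in this basis and clear denominators. This gives a nonzero $q\in k[y]$ and $d\times d$ matrices $M_j(y)$ over $k[y]$ such that
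$$M_j(y)\,w=q(y)\,x_j\,w\quad\text{on }V\qquad(1\le j\le n).\tag{1}$$
With $c=(c_1,\dots,c_n)$ a tuple of indeterminates, expand
$$F(c,y)=\det\Big(\sum_{j=1}^n c_jM_j(y)\Big)=\sum_{u\in S}F_u(c)\,y^u,\qquad F_u\in k[c].\tag{2}$$
This defines the finite set $S$.

For $c\in\mathbb Q^n\setminus\{0\}$, the matrix $\sum c_jM_j(y)$ represents multiplication by the nonzero element $q(y)(c\cdot x)$ of the field $k(V)$. Its determinant is therefore nonzero. Hence
$$\text{for each }c\in\mathbb Q^n\setminus\{0\},\text{ the numbers }F_u(c)\in k\ (u\in S)\text{ are not all zero.}\tag{3}$$

Now let $(a,e^a)\in V$ with $\Delta(a,e^a)\neq0$. Thus $q(e^a)\ne0$, and the numbers $u\cdot a$ $(u\in S)$ are distinct. The vector $w(a)$ is nonzero because $w_1=1$. By (1), $q(e^a)a_j$ is an eigenvalue of $M_j(e^a)$, so each $a_j$ is algebraic over $\mathbb Q(e^a)$.

Let $b_1,\dots,b_m$ be a basis of the free abelian group $\mathbb Za_1+\dots+\mathbb Za_n$. The $b_l$ are algebraic over $\mathbb Q(e^a)=\mathbb Q(e^b)$, so SC says that $e^{b_1},\dots,e^{b_m}$ are algebraically independent over $\mathbb Q$, and hence over $k$. Since the $u\cdot a$ are distinct, the numbers $e^{u\cdot a}$ $(u\in S)$ are distinct Laurent monomials in $e^{b_1},\dots,e^{b_m}$. They are therefore linearly independent over $k$.

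Let $c\in\mathbb Q^n\setminus\{0\}$. By (2) and (3),
$$\det\Big(\sum_j c_jM_j(e^a)\Big)=\sum_{u\in S}F_u(c)\,e^{u\cdot a}\ne0 .$$
By (1), $q(e^a)(c\cdot a)$ is an eigenvalue of this invertible matrix, so $c\cdot a\ne0$. Thus $a_1,\dots,a_n$ are linearly independent over $\mathbb Q$, and SC gives $\operatorname{trdeg}_{\mathbb Q}\mathbb Q(a,e^a)\ge n$. ∎

## 3. Existence

This section is unconditional. We use the maximum norm on $\mathbb C^n$.

**Proposition 2.** *Let $V\subseteq G_n$ be irreducible of dimension $n$ with $\pi_1$ dominant, and let $f\in\mathbb C[V]$ be nonzero. Then $V$ has an exponential point at which $f$ does not vanish.*

*Proof.* **Step 1: a branch of $V$ over a large polydisc.** The extension $\mathbb C(V)/\mathbb C(x)$ is finite. Let $\theta$ be a primitive element, with monic minimal polynomial $P(x,T)\in\mathbb C(x)[T]$. Write $1/f$ and all the $y_j^{\pm1}$ as polynomials in $\theta$ over $\mathbb C(x)$. Choose a nonzero $h\in\mathbb C[x]$ such that $R=\mathbb C[x,1/h]$ contains their coefficients, the coefficients of $P$, and $1/\operatorname{disc}P$. Then $R[\theta]\cong R[T]/(P)$ contains $\mathbb C[V]$ and $1/f$.

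Let $h_0$ be the homogeneous part of $h$ of top degree, and choose $p\in(2\pi i\mathbb Z)^n$ with $h_0(p)\ne0$. From now on $t$ is a sufficiently large integer, and all constants are independent of $t$. Since $t^{-\deg h}h(tz)\to h_0(z)$ uniformly for $z$ near $p$, there are $\varepsilon,\delta>0$ such that $|h|\ge\delta$ on
$$B=\{x\in\mathbb C^n:\ \|x-tp\|<2\varepsilon t\}.$$

For $x\in B$ the roots of $P(x,T)$ are simple, because $\operatorname{disc}P$ is a unit of $R$. As $B$ is simply connected, there is a holomorphic function $\tau$ on $B$ with $P(x,\tau(x))=0$. The substitution $\theta\mapsto\tau$ is an $R$-algebra homomorphism from $R[\theta]$ to the holomorphic functions on $B$. Let $\alpha_j$ be the image of $y_j$. The homomorphism preserves the equations of $V$, and it sends the units $y_j$ and $f$ to functions without zeros. Hence
$$(x,\alpha(x))\in V\quad\text{and}\quad f(x,\alpha(x))\ne0\qquad(x\in B).\tag{4}$$

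Each fixed element of $R$ is bounded on $B$ by a fixed power of $t$. So is $\tau$, since a root of a monic polynomial has modulus at most $1$ plus the largest modulus of a coefficient. The same therefore holds for the $\alpha_j^{\pm1}$. Thus, for some constant $C$,
$$t^{-C}\le|\alpha_j|\le t^{C}\quad\text{on }B.\tag{5}$$

**Step 2: a contraction.** Let $g_j$ be a holomorphic logarithm of $\alpha_j$ on $B$ with $|\operatorname{Im}g_j(tp)|\le\pi$, and put $g=(g_1,\dots,g_n)$. By (5), $\|g(tp)\|\le C\log t+\pi$, and the functions $\varphi_j=\exp(g_j/\log t)$ satisfy $e^{-C}\le|\varphi_j|\le e^C$ on $B$.

On the closed polydisc $B'=\{x:\|x-tp\|\le\varepsilon t\}$, Cauchy's estimate for $\varphi_j$ gives, for large $t$,
$$\Big|\frac{\partial g_j}{\partial x_l}\Big|=\frac{\log t}{|\varphi_j|}\,\Big|\frac{\partial\varphi_j}{\partial x_l}\Big|\le\frac{e^{2C}\log t}{\varepsilon t}\le\frac1{2n}.$$
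So $g$ is $\tfrac12$-Lipschitz on $B'$, and there
$$\|g\|\le C\log t+\pi+\tfrac12\varepsilon t\le\varepsilon t.$$
Thus $x\mapsto tp+g(x)$ is a contraction of $B'$ into itself. Since $tp\in(2\pi i\mathbb Z)^n$, its fixed point $a$ satisfies $e^a=e^{g(a)}=\alpha(a)$. By (4), $(a,e^a)$ is the required point. ∎

## 4. Proof of the Theorem

Since $\pi_1$ is dominant, no nonzero polynomial in $x$ vanishes identically on $V$. In particular Proposition 1 applies. Since both projections are dominant, each factor of $\Delta$ is nonzero in the integral domain $\mathbb C[V]$.

Let $f\in\mathbb C[V]$ be nonzero. Proposition 2, applied to $f\Delta$, gives an exponential point of $V$ at which neither $f$ nor $\Delta$ vanishes. By Proposition 1 this point is generic. As $f$ was arbitrary, the generic exponential points are Zariski dense in $V$. Taking $f$ to be an arbitrary nonzero element of $\mathbb C[x]$ gives the density in $\mathbb C^n$. ∎

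## 5. Two remarks

**An example.** For $V=\{y_1=x_1,\dots,y_n=x_n\}$ we can take $d=1$ and $q=1$, so that $F(c,y)=c\cdot y$ and $S$ is the standard basis of $\mathbb Z^n$. Proposition 1 then recovers the familiar consequence of SC that distinct fixed points of $\exp$ are algebraically independent. In this case the non-generic exponential points are exactly those with $\Delta=0$.

**Parameters.** Zilber's axiom asks for an exponential point that is generic over a given finitely generated field $K\subset\mathbb C$. For $V$ as in the Theorem, this follows by a standard product argument. Put $r=1+\operatorname{trdeg}_{\mathbb Q}K$. The variety $V^r\subseteq G_{rn}$ satisfies the hypotheses of the Theorem, so it has a generic exponential point $(v_1,\dots,v_r)$. Then
$$\sum_{j=1}^r\operatorname{trdeg}_KK(v_j)\ \ge\ \operatorname{trdeg}_KK(v_1,\dots,v_r)\ \ge\ rn-(r-1)\ >\ r(n-1).$$
Hence one of the exponential points $v_j\in V$ has transcendence degree $n$ over $K$.
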